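\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Circle}{\mathbb S^1}
\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\lineclear}{\rule{0pt}{2pt}\newline}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Modulus of Continuity of Core Entropy]{The Optimal Modulus of Continuity of Core Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
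The core entropy $h(\theta)$ of quadratic polynomials is known to be continuous in the external angle. We determine its optimal modulus of continuity: the largest change of $h$ over a distance $\delta$ is asymptotic to $(\log\log 1/\delta)^2/(2\log 1/\delta)$, and this rate occurs at the Feigenbaum angle.

At every angle of positive entropy and at every scale, we show that the oscillation of $h$ lies between constant multiples of $\delta^\gamma$ and $\delta^\gamma(\log\log1/\delta)^{1-\gamma}$, where $\gamma=h(\theta)/\log2$. Both bounds are attained.

The conjectured H\"older condition with exponent exactly $\gamma$ holds for all kneading sequences of positive entropy, but it fails at almost every angle. There the sharp correction factor is $(\log^*1/\delta)^{1-\gamma}$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The core entropy of a postcritically finite polynomial is the topological entropy of its restriction to the Hubbard tree. William Thurston introduced it as a complex counterpart to the entropy of interval maps, whose continuity in the real quadratic family goes back to \cite{MT}. For quadratic polynomials, core entropy depends only on an external angle. Dudko and Schleicher \cite{DS} and Tiozzo \cite{Ti1} proved that it extends to a continuous function $h\colon\Circle=\R/\Z\to[0,\log2]$. Continuity in higher degrees is due to Gao and Tiozzo \cite{GT}; see also \cite{Ga2}.

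How continuous is $h$? To measure this, put
\[
\Omega(\theta,\delta):=\max_{|\theta'-\theta|\le\delta}|h(\theta')-h(\theta)|,
\qquad \Omega(\delta):=\max_\theta\Omega(\theta,\delta).
\]
Tiozzo \cite{Ti1} showed that $h$ is H\"older continuous where it is positive, and noted that this fails where it vanishes. It was conjectured that the H\"older exponent at $\theta$ equals
\[
\gamma=\gamma(\theta):=h(\theta)/\log 2;
\]
see \cite{BS,Ju,HS}. Jung \cite{Ju} confirmed this rate along certain sequences of rational angles, and Tiozzo \cite{Ti2} found the exponent for real maps. Ha{\ss}ler and Schleicher \cite{HS} obtained all exponents below $\gamma$ for a large class of non-recurrent angles.

The strongest result so far is due to Kewarth \cite{Ke}. If $h(\theta)>0$, then $\gamma$ is the supremum of all $\kappa$ with $\Omega(\theta,\delta)=O(\delta^\kappa)$. He proves this for unicritical polynomials of every degree, as well as for kneading sequences. This does not say whether the supremum is attained. It also gives no estimate near the zeros of $h$, and these decide the size of $\Omega(\delta)$. We answer both questions.

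Our first result is the sharp quantitative form of the continuity theorem for $h$. Let $\theta_F=0.4124\ldots$ be the external angle of the Feigenbaum parameter.

\begin{theorem}[Optimal Modulus of Continuity]\label{Thm:Global}\lineclear
As $\delta\to0$,
\[
\Omega(\delta)\sim\Omega(\theta_F,\delta)\sim\frac{(\log\log1/\delta)^2}{2\log1/\delta}.
\]
More precisely, with $n=\log_2(1/\delta)$, both $\Omega(\delta)$ and $\Omega(\theta_F,\delta)$ have the form
\[
\frac{(\log n)^2-4\log n\,\log\log n+O(\log n)}{2n\log2}.
\]
\end{theorem}

Our second result holds at all scales, with explicit dependence on the entropy. For $0<s\le\log2$ and $C\ge0$ let
\[
K_C(s):=s^{-C}\exp\left(\frac{(\log s)^2}{2\log2}\right).
\]

\begin{theorem}[Oscillation at Positive Entropy]\label{Thm:Local}\lineclear
There is a universal constant $C$ such that, whenever $h=h(\theta)>0$ and $0<\delta\le1/16$,
\[
C^{-1}h^3\,\delta^\gamma\;\le\;\Omega(\theta,\delta)\;\le\;K_C(h)\,\delta^\gamma(\log\log1/\delta)^{1-\gamma}.
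\]
\end{theorem}

Neither function of $\delta$ in these bounds can be improved. Recall that $\theta$ is \emph{non-recurrent} if $\inf_{p\ge1}|2^p\theta-\theta|>0$, and that $\log^*x$ is the number of logarithms needed to bring $x$ down to at most $1$.

\begin{theorem}[The Critical Exponent]\label{Thm:Critical}\lineclear
Write $\Omega(\theta,\delta)=\delta^\gamma E(\theta,\delta)$.
\begin{enumerate}
\item[a)] If $\theta$ is non-recurrent and $h(\theta)>0$, then $E(\theta,\delta)$ stays bounded as $\delta\to0$.
\item[b)] If $\theta$ has a dense orbit under doubling, then $0<\gamma<1$ and $\limsup_{\delta\to0}E(\theta,\delta)=\infty$.
\item[c)] For almost every $\theta$,
\[
0<\limsup_{\delta\to0}\frac{E(\theta,\delta)}{(\log^*1/\delta)^{1-\gamma}}<\infty.
\]
\item[d)] For a dense set of angles with $0<\gamma<1$,
\[
0<\limsup_{\delta\to0}\frac{E(\theta,\delta)}{(\log\log1/\delta)^{1-\gamma}}<\infty.
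\]
\end{enumerate}
\end{theorem}

The correction factors come from the use of angles. For kneading sequences (see Definition~\ref{Def:Entropy}) there is no loss at all.

\begin{theorem}[H\"older Continuity for Kneading Sequences]\label{Thm:Kneading}\lineclear
There is a universal constant $C$ such that, if two kneading sequences $\nu,\nu'$ agree in their first $n$ entries and $h(\nu)>0$, then
\[
|h(\nu)-h(\nu')|\le K_C(h(\nu))\,e^{-nh(\nu)}.
\]
\end{theorem}

All our estimates are in terms of angles or kneading sequences. We do not obtain a modulus of continuity for the Euclidean metric on the Mandelbrot set; for real parameters, that question is studied in \cite{DM}.

In Section~\ref{Sec:Def} we set up a generating function that counts precritical points, and a pseudometric that the dynamics expands uniformly. The operator behind both is that of Thurston's entropy algorithm \cite{Ga1,Ju}, used for infinite orbits as in \cite{Ti1}. The passage from the generating function to the pseudometric follows \cite{MT}.

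The fundamental estimate is in Section~\ref{Sec:Pole}. It bounds the generating function by a simple pole, with a constant that is under control down to entropy zero. In Section~\ref{Sec:Circle} we compare the pseudometric with angular distance. The upper and lower bounds of Theorems~\ref{Thm:Global} and~\ref{Thm:Local} are proved in Sections~\ref{Sec:Upper} and~\ref{Sec:Lower}, Theorem~\ref{Thm:Kneading} in Section~\ref{Sec:Upper}, and Theorem~\ref{Thm:Critical} in Section~\ref{Sec:Critical}.

\section{Definitions}\label{Sec:Def}

The letter $C$ denotes universal constants that may change from line to line. The function $K_C$ is decreasing. Since $s\le\log2<1$, constant factors, fixed powers of $1/s$, and the replacement of $s$ by $s/2$ can all be absorbed by enlarging $C$.

\emph{Chords.} Let $\Sigma=\{\0,\1\}^\N$ with the shift $\sigma$. Fix a \emph{kneading sequence}, by which we mean any $\nu\in\Sigma$ that starts with $\1$. Put $\alpha=\overline\1$, $\beta=\overline\0$ and $-\beta=\1\overline\0$.

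A \emph{chord} is a pair $(x,y)\in\Sigma^2$. It is a \emph{cut} if $x_1\ne y_1$, and $\chi$ denotes the indicator function of cuts. A cut has the two \emph{children} $(\sigma x,\nu)$ and $(\nu,\sigma y)$. Every other chord has the single child $(\sigma x,\sigma y)$. This models the action of a polynomial on arcs in its Julia set.

For a bounded function $\phi$ on chords, let $T\phi(x,y)$ be the sum of $\phi$ over the children of $(x,y)$. If $\phi$ is a pseudometric, then so is $T\phi$, as it is the distance in two copies of $(\Sigma,\phi)$ glued at $\nu$. In this case
\begin{equation}\label{Eq:T}
\phi(\sigma x,\sigma y)\le T\phi(x,y)\le\phi(\sigma x,\nu)+\phi(\nu,\sigma y).
\end{equation}
In particular, all $N_k:=T^k\chi$ are pseudometrics. Put $N(k):=N_k(\beta,-\beta)$.

\begin{lemma}[The Longest Chord]\label{Lem:Spine}\lineclear
We have $N_k(x,y)\le N(k)$ for all $k\ge0$ and all $x,y\in\Sigma$.
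\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Eq:Alpha}
N_k(\nu,\beta)=N_k(\nu,\alpha)+N_k(\alpha,\beta).
\end{equation}
This is clear if $\nu=\alpha$. Otherwise let $\Sigma_j$ be the set of sequences starting with $\1^j\0$, and let $\nu\in\Sigma_p$. We claim that $N_k(x,y)=N_k(x,\alpha)+N_k(\alpha,y)$ for $x\in\Sigma_i$, $y\in\Sigma_j$ and $0\le i<j\le p$. This holds for $k=0$. In the inductive step, if $i\ge1$ we simply shift $x$ and $y$. If $i=0$, then the inductive hypothesis for $(\sigma y,\nu)$ gives
\begin{align*}
N_{k+1}(x,y)&=N_k(\sigma x,\nu)+N_k(\nu,\alpha)+N_k(\alpha,\sigma y)\\
&=N_{k+1}(x,\alpha)+N_{k+1}(\alpha,y).
\end{align*}
Taking $x=\beta$ and $y=\nu$ proves \eqref{Eq:Alpha}.

Next, $N_k(\alpha,x)\le N_k(\alpha,\beta)$ for all $x$. Indeed, by \eqref{Eq:T}, induction, and \eqref{Eq:Alpha},
\[
N_{k+1}(\alpha,x)\le2N_k(\alpha,\nu)+N_k(\alpha,\beta)=N_{k+1}(\alpha,\beta).
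\]
Hence $N_k(\nu,x)\le N_k(\nu,\beta)$ by \eqref{Eq:Alpha}. Now \eqref{Eq:T} yields $N_{k+1}(x,y)\le2N_k(\nu,\beta)=N(k+1)$, and the case $k=0$ is trivial.
\end{proof}

Since $T1=1+\chi$, the norm of $T^k$ on bounded functions is $L(k):=1+\sum_{j<k}N(j)$. Thus $L$ is submultiplicative.

\begin{definition}[Entropy of a Kneading Sequence]\label{Def:Entropy}\lineclear
Let $\lambda:=\lim L(k)^{1/k}=\inf L(k)^{1/k}\in[1,2]$ and $h(\nu):=\log\lambda$.
\end{definition}

For $0<t<1/\lambda$ define
\[
d_t:=\sum_{k\ge0}t^kN_k,\qquad F(t):=d_t(\beta,-\beta),\qquad
G_t(\phi):=\sum_{k\ge0}t^k(T^k\phi)(\beta,-\beta).
\]
So $G_t(\phi)$ is the sum of $\phi$ over all descendants of $(\beta,-\beta)$, counted with multiplicity, where a descendant at time $k$ has \emph{weight} $t^k$. The pseudometric $d_t$ is bounded by $F(t)$ and satisfies $d_t=\chi+tTd_t$. Moreover $G_t(\chi)=F(t)\ge1$, and
\begin{equation}\label{Eq:G}
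G_t(\phi-tT\phi)=\phi(\beta,-\beta),\qquad
\frac1{1-\lambda t}\le G_t(1)=\frac{1+tF(t)}{1-t}\le\frac{2F(t)}{1-t}.
\end{equation}

If $\lambda>1$, it follows that $F(t)\to\infty$ as $t\uparrow1/\lambda$. In that case let $\rho$ be a limit point of $d_t/F(t)$ in the compact space $[0,1]^{\Sigma\times\Sigma}$. This \emph{eigenmetric} is a pseudometric with
\[
T\rho=\lambda\rho,\qquad\rho\le\rho(\beta,-\beta)=1.
\]
Hence $\rho(\sigma x,\sigma y)\le\lambda\rho(x,y)$, and $\rho(x,y)\le\lambda^{-n}$ if $x$ and $y$ agree in their first $n$ entries.

\begin{lemma}[Positive Entropy]\label{Lem:Positive}\lineclear
If $\sigma^k\nu$ starts with $\1\0^M$, where $2\le M\le\infty$, then $\sum_{j=1}^M\lambda^{-k-1-j}\le1$. In particular $\lambda>1$.
\end{lemma}

\begin{proof}
Let $v=d_t(\nu,\sigma\nu)>0$. If $y$ starts with $\0$, then $d_t(\nu,y)\ge t(v+d_t(\nu,\sigma y))$. So $x=\sigma^{k+1}\nu$ satisfies $d_t(\nu,x)\ge v\sum_{j=1}^Mt^j$. The chord $(\sigma^k\nu,x)$ is a cut with child $(x,\nu)$, hence $v\ge t^kd_t(\sigma^k\nu,x)\ge t^{k+1}d_t(x,\nu)$. Divide by $v$ and let $t\uparrow1/\lambda$.
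\end{proof}

\emph{Angles.} Let $\theta\in(0,1)$ be non-periodic under doubling. Put $A_\1=[\theta/2,(\theta+1)/2)$ and $A_\0=\Circle\setminus A_\1$. The itineraries of $0$ and $1/2$ for this partition are $\beta$ and $-\beta$. The itinerary of $\theta$ is a kneading sequence $\nu_\theta$.

We define cuts, children, $T$ and $G_t$ for pairs of angles just as above, with doubling, $\theta$ and $(0,1/2)$ in place of $\sigma$, $\nu$ and $(\beta,-\beta)$. We pull back $N_k$, $d_t$ and $\rho$ to $\Circle$ by the itinerary map. All the identities above remain valid.

The \emph{leaf of depth $0$} joins $\theta/2$ and $(\theta+1)/2$. Doubling maps each of the two complementary open half circles homeomorphically onto $\Circle\setminus\{\theta\}$. The \emph{leaves of depth $k+1$} are the preimages of the leaves of depth $k$ under these two maps. As $\theta$ is not periodic, it is never an endpoint, and all leaves are disjoint in the closed disk. A leaf with endpoints $p,q$ has the \emph{sides} $[p,q)$ and $[q,p)$, and it \emph{separates} angles on different sides. Its endpoints satisfy $\rho(p,q)=0$ whenever $\rho$ is defined.

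\begin{lemma}[Counting Leaves]\label{Lem:Leaves}\lineclear
The number of leaves of depth $k$ that separate $a$ from $b$ is $N_k(a,b)$.
\end{lemma}

\begin{proof}
This holds for $k=0$. A leaf $\ell$ of depth $k+1$ in $A_e$ has one side contained in $A_e$, and this side maps onto the side of $2\ell$ not containing $\theta$. If $a,b\in A_e$, then $\ell$ separates them if and only if $2\ell$ separates $2a$ from $2b$. If only $a$ is in $A_e$, then $\ell$ separates them if and only if $2\ell$ separates $2a$ from $\theta$. This is the recursion $N_{k+1}=TN_k$.
\end{proof}

We use three facts from \cite[Sections 1 and 2]{DS}.
\begin{itemize}
\item The function $h$ is continuous on $\Circle$.
\item All its local maxima are at dyadic angles.
\item For dyadic $\theta\neq0$, the value $h(\theta)$ is the exponential growth rate of the number of precritical points on the arc $[\beta,-\beta]$ of the Julia set.
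\end{itemize}
By Lemma~\ref{Lem:Leaves}, the last fact says that $h(\theta)=h(\nu_\theta)$ for dyadic $\theta$. We extend this to all non-periodic angles in Corollary~\ref{Cor:Agree}. Complex conjugation gives $h(-\theta)=h(\theta)$.

\section{The Pole of the Counting Function}\label{Sec:Pole}

Fix a kneading sequence $\nu$ with entropy $h\ge0$. The goal of this section is the following estimate.

\begin{proposition}[Uniformly Simple Pole]\label{Prop:Pole}\lineclear
For $h<s\le\log2$ we have $F(e^{-s})\le K_C(s)/(s-h)$.
\end{proposition}

\emph{Overview of the argument.} We prove a differential inequality of the form $dF/dt\ge F^2/K$. For this, a definite proportion of all cuts must be long. A cut can be short only if the orbit of $\nu$ returns close to $\nu$. We show that, up to time about $(\log2)/s$, the closest return distance drops by at most a factor of order $ns$ when the time doubles from $n$ to $2n$. The product of these factors accounts for $K_C(s)$.

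Write $t=e^{-s}$, $d=d_t$ and $F=F(t)$, and put
\[
v_m:=d(\nu,\sigma^m\nu),\qquad w_m:=1+v_m,\qquad R:=\left\lfloor\frac12+\frac{\log2}s\right\rfloor.
\]
Thus $m\le R$ if and only if $2t^m\ge\sqrt t$. For $1\le m\le R$ let
\[
g_m:=\min\left(1-t^m,\;2t^{m-1}-1\right).
\]
Here $ms\le\frac32\log2$, so $1-t^m\ge ms/2$. Also $2t^{m-1}-1\ge t^{-1/2}-1\ge s/2$, and for $m\le R/2$ we even have $2t^{m-1}-1\ge\sqrt2-1\ge ms/2$. Therefore
\begin{equation}\label{Eq:gm}
g_m\ge s/2\quad\text{for }m\le R,\qquad g_m\ge ms/2\quad\text{for }m\le R/2.
\end{equation}

The next lemma is a quantitative counterpart to an argument of Kewarth \cite[Section 4]{Ke}, who treats returns at distance exactly zero in order to show that the entropy root of Tiozzo's spectral determinant is simple.

\begin{lemma}[Almost Periodic Returns]\label{Lem:Return}\lineclear
If $2\le m\le R$, then $w_m\ge\frac13g_m\min_{1\le j<m}w_j$.
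\end{lemma}

\begin{proof}
Choose $j\in\{1,\dots,m-1\}$ with $v_j$ minimal. Put $y_i=\sigma^i\nu$ for $0\le i<m$, extend this sequence with period $m$, and let $D_i=d(y_i,y_{i+j})$. Then $D_0=D_m=v_j$. Among the indices $0,\dots,m-1$, call $m-1-j$ and $m-1$ exceptional.

At an exceptional index $i$, the chord $(y_i,y_{i+j})$ consists of $y_{m-1}$ and some $y_l$ with $0\le l\le m-2$, and $D_{i+1}=d(\nu,y_{l+1})$. So $D_i$ equals either $t\,d(\sigma^m\nu,y_{l+1})$ or $1+tv_m+tD_{i+1}$. In both cases $|D_i-tD_{i+1}|\le w_m$.

At any other index, $D_i=tD_{i+1}$ unless the chord is a cut. If it is a cut, then $D_i\ge2tv_j$, because neither $i+1$ nor $i+j+1$ is divisible by $m$.

If there is no cut at a non-exceptional index, then $v_j\le t^mv_j+2w_m$. Otherwise let $i\le m-2$ be the first such index. At most one exceptional index precedes it, so
\[
v_j\ge t^iD_i-w_m\ge2t^{m-1}v_j-w_m.
\]
Either way $g_mv_j\le2w_m$. Since $g_m\le1\le w_m$, we get $g_mw_j\le3w_m$.
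\end{proof}

\begin{lemma}[Early Returns Are Not Close]\label{Lem:Early}\lineclear
For $1\le m\le R$ we have $w_m\ge F/K_C(s)$.
\end{lemma}

\begin{proof}
From $F=1+2t\,d(\nu,\beta)$ and $d(\nu,\beta)=1+tv_1+t\,d(\nu,\beta)$ we obtain $F\le3w_1/(1-t)\le6w_1/s$.

If $m<m'\le R$ and $j=m'-m$, then $t^{-j}\le2$. By \eqref{Eq:T},
\[
v_j\le d(\nu,\sigma^{m'}\nu)+d(\sigma^j\sigma^m\nu,\sigma^j\nu)\le v_{m'}+2v_m,
\]
and so $w_j\le3\max(w_m,w_{m'})$.

Let $\mu(n)=\min\{w_m:1\le m\le\min(n,R)\}$, and let $n<R$. By the previous inequality, at most one $m$ with $n<m\le\min(2n,R)$ satisfies $w_m<\mu(n)/3$. For such an $m$ we have $w_j\ge\mu(n)/3$ for all $j<m$, so Lemma~\ref{Lem:Return} gives $w_m\ge g_m\mu(n)/9$. With \eqref{Eq:gm} it follows that
\[
\mu(2n)\ge\frac s{18}\,\mu(n)\quad\text{always,}\qquad
\mu(2n)\ge\frac{ns}{18}\,\mu(n)\quad\text{if }2n\le R/2.
\]

Let $\xi=\log_2(1/s)$, and let $p\ge0$ be minimal with $2^p\ge R$. Then $p\le\xi+2$. We apply these inequalities for $n=2^i$ with $0\le i<p$, using the second one for $i\le p-3$. This gives
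\[
\frac{\mu(R)}{w_1}\ge18^{-p}s^2\prod_{0\le i\le p-3}2^{i-\xi}\ge18^{-\xi-2}s^2\,2^{-(\xi+1)^2/2}.
\]
Since $2^{\xi^2/2}=K_0(s)$, the right side is at least $1/K_C(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Pole}]
Let $K=K_C(s)$ be as in Lemma~\ref{Lem:Early}. The cuts among the descendants of $(\beta,-\beta)$ have total weight $F$. Each of them, except for $(\beta,-\beta)$ itself, has a most recent ancestor that is a cut. If that ancestor lived $m$ steps earlier, we say that the cut has \emph{age} $m$.

A cut of age $m$ has the endpoint $\sigma^{m-1}\nu$, so one of its children joins $\nu$ and $\sigma^m\nu$. Its $d$-length is therefore at least $1+tv_m\ge w_m/2$. For $m\le R$ this is at least $F/(2K)$.

Each cut is the most recent cut ancestor of at most two cuts. So the cuts of age greater than $R$ have total weight at most $2t^{R+1}F\le\sqrt t\,F$. As $1-\sqrt t\ge s/4$, we conclude that
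\[
F+t\frac{dF}{dt}=\sum_k(k+1)N(k)t^k=G_t(d)\ge\left(\frac{sF}4-1\right)\frac F{2K}.
\]
If $F\ge\overline K(s):=24K/s$, this implies $t\,dF/dt\ge sF^2/(16K)$. For the decreasing function $\Phi(s)=F(e^{-s})$ we have thus shown that
\[
\frac d{ds}\,\frac1{\Phi(s)}\ge\frac1{\overline K(s)}\qquad\text{whenever }\Phi(s)\ge\overline K(s).
\]

Now fix $s$, and let $s_0=\max(h,s/2)$ and $A=\overline K(s/2)$. If $\Phi(s)\ge A$, then $\Phi\ge A\ge\overline K$ on $(s_0,s]$. Integration gives $1/\Phi(s)\ge(s-s_0)/A\ge(s-h)/(2A)$. So $\Phi(s)\le2A/(s-h)$, and this is trivially true also when $\Phi(s)<A$.
\end{proof}

\section{The Eigenmetric on the Circle}\label{Sec:Circle}

In this section, $\theta$ is non-periodic with $h=h(\nu_\theta)=\log\lambda>0$, and $\gamma=h/\log2$. The \emph{perimeter} $\per B$ of a finite set $B\subset\Circle$ is the sum of $\rho$ over the edges of the convex polygon with vertex set $B$. A leaf separates the endpoints of exactly two edges if $B$ meets both its sides, and of none otherwise. So Lemma~\ref{Lem:Leaves} shows that $\per$ is monotone in $B$, and that $\per(B\cup\{x\})\le\per B+2\rho(x,y)$ for every $y\in B$. Hence, for non-empty finite $B'$,
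\begin{equation}\label{Eq:Per}
\per B\le\per B'+2\sum_{x\in B}\min_{y\in B'}\rho(x,y).
\end{equation}

\begin{lemma}[Subdivision]\label{Lem:Subdivision}\lineclear
Let $a<b\le a+2^{-n}$ with $n\ge1$. Let $S$ be the set of $k\in\{0,\dots,n-1\}$ with $\theta\in2^{n-k}(a,b]$ modulo $1$, and let $B=\{2^k\theta:k\in S\}$. Then
\[
\lambda^n\rho(a,b)\le\per(B\cup\{2^na,2^nb\}),
\]
with equality if $b-a=2^{-n}$. Moreover, $\rho(a,b)\le(n+1)\lambda^{-n}$, so $\rho$ is continuous on $\Circle\times\Circle$.
\end{lemma}

\begin{proof}
If $x\le y\le x+1/2$, then $(x,y)$ is a cut if and only if $\theta\in(2x,2y]$ modulo $1$. In that case its children are obtained by subdividing the arc $[2x,2y]$ at $\theta$. By induction, $\lambda^n\rho(a,b)=T^n\rho(a,b)$ is the sum of $\rho$ over the at most $n+1$ pieces into which $B$ subdivides $[2^na,2^nb]$. All claims follow.
\end{proof}

\begin{lemma}[Perimeter and Cardinality]\label{Lem:Perimeter}\lineclear
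For $k\ge1$, the set $Q_k:=2^{-k}\Z/\Z$ satisfies $\per Q_k\ge2^{k(1-\gamma)}$. Every finite set $B$ satisfies $\per B\le12|B|^{1-\gamma}$.
\end{lemma}

\begin{proof}
Doubling maps both $A_\0$ and $A_\1$ bijectively onto $\Circle$. So every word of length $k$ begins the itinerary of a point of $Q_k$, and every angle is within $\rho$-distance $\lambda^{-k}$ of $Q_k$.

Applying $T\rho=\lambda\rho$ to the edges of $Q_{k+1}$ gives $\lambda\per Q_{k+1}=2\per(Q_k\cup\{\theta\})$. Thus $p_k=(\lambda/2)^k\per Q_k$ satisfies $p_1=\lambda$ and $0\le p_{k+1}-p_k\le2^{1-k}$. Hence $1\le p_k\le4$, which proves the first claim.

If $|B|\ge2$, choose $k$ with $|B|\le2^k<2|B|$. Then \eqref{Eq:Per} yields
\[
\per B\le4(2/\lambda)^k+2|B|\lambda^{-k}\le6\cdot2^{k(1-\gamma)}\le12|B|^{1-\gamma}.\qedhere
\]
\end{proof}

The set $S$ can have $n$ elements, but the points of $B$ form few clusters. To see this we use a standard argument on periods of words. It rests on the theorem of Fine and Wilf \cite{Lo}: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

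\begin{lemma}[Modulus of Continuity of the Eigenmetric]\label{Lem:Modulus}\lineclear
If $|a-b|\le2^{-n}$ and $n\ge2$, then $\rho(a,b)\le Ch^{-1}(\log n)^{1-\gamma}\lambda^{-n}$.
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that $(a,b]$ lies in an interval $(j2^{-n},(j+1)2^{-n}]$. Let $W$ be the binary word of length $n$ that describes this interval. Let $P(k)$ be the word formed by the first $k$ digits of the non-terminating binary expansion of $\theta$. Let $0=k_1<k_2<\dots$ be all $k<n$ for which $W$ ends with $P(k)$. These include the elements of $S$.

A number $p\le k_{i+1}$ is a period of $P(k_{i+1})$ if and only if $k_{i+1}-p$ is one of $k_1,\dots,k_i$. So $p_i:=k_{i+1}-k_i$ is the least period of $P(k_{i+1})$. In particular, the $p_i$ are non-decreasing.

If $p_i<p_{i+1}$, then $p_{i+1}>k_i$. Otherwise $p_i+p_{i+1}\le k_{i+1}$, so $p_i$ divides $p_{i+1}$ by the theorem of Fine and Wilf. Then $P(k_{i+2})$ would have period $p_i$, a contradiction. The distinct values $q_1<q_2<\dots$ of the $p_i$ therefore satisfy $q_{j+1}>q_1+\dots+q_{j-1}$, and so $q_{j+3}>2q_j$. Hence there are $O(\log n)$ of them, and $\sum1/q_j\le6$.

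Let $r\ge1$, and consider a maximal run $p_i=\dots=p_{i'}=q$. The word $P(k_{i'+1})$ has period $q$. So all but at most $r/q$ of the positions $k_i,\dots,k_{i'}$ are followed in $\theta$ by the same $r$ digits. Summing over the runs, we see that $B$ lies within angular distance $2^{-r}$ of a set of $O(r+\log n)$ points. By \eqref{Eq:Per} and the two preceding lemmas,
\[
\lambda^n\rho(a,b)\le C(r+\log n)^{1-\gamma}+2n(r+1)\lambda^{-r}.
\]
For $r=\lceil2h^{-1}\log n\rceil$, the last term is at most $2(r+1)e^{-hr/2}\le4/h$.
\end{proof}

\begin{lemma}[The Height Function]\label{Lem:Height}\lineclear
Let $u(x)=\rho(0,x)$. For $0<a<b<1$ we have
\[
\rho(a,b)=u(a)+u(b)-2\min_{[a,b]}u.
\]
\end{lemma}

\begin{proof}
Put $\langle a,b\rangle=\frac12(u(a)+u(b)-\rho(a,b))$. The same expression formed with $d_t$ is the total weight of the leaves that separate both $a$ and $b$ from $0$. Let $a\le x\le b$. The leaves that separate $x$ from $0$ are nested. Those among them that also separate $a$ from $0$ form an initial segment of this nested family, and so do those for $b$. Therefore $\langle a,b\rangle=\min(\langle a,x\rangle,\langle x,b\rangle)$, first for $d_t$ and then in the limit. Now subdivide $[a,b]$ into short intervals and use the continuity of $\rho$.
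\end{proof}

\section{Upper Bounds}\label{Sec:Upper}

We compare two kneading sequences, or two non-periodic angles. Objects that belong to the second one carry a prime. Suppose that $\lambda>1$, and apply \eqref{Eq:G} for the second system to the eigenmetric $\rho$ of the first. For $0<t<1/\lambda'$ we get
\begin{equation}\label{Eq:Compare}
1=(1-t\lambda)\,G'_t(\rho)+t\,G'_t\big((T-T')\rho\big).
\end{equation}
If $\lambda'<\lambda$, we may take $t=1/\lambda$, and the first term vanishes.

\begin{proof}[Proof of Theorem~\ref{Thm:Kneading}]
The right side of the claim decreases with $h(\nu)$, so we may assume that $h=h(\nu)>h'=h(\nu')$. The triangle inequality gives $|(T-T')\rho|\le2\rho(\nu,\nu')\chi\le2\lambda^{-n}\chi$. By \eqref{Eq:Compare} and Proposition~\ref{Prop:Pole},
\[
1\le2\lambda^{-n}F'(e^{-h})\le2e^{-nh}\,\frac{K_C(h)}{h-h'}.\qedhere
\]
\end{proof}

\begin{proposition}[Entropy Is Controlled by Diameter]\label{Prop:Upper}\lineclear
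Let $\theta,\theta'$ be non-periodic angles in an interval $I\subset(0,1)$, and let $h=h(\nu_\theta)>0$. Let $\Delta=\diam_\rho I$. Then $|(T-T')\rho|\le2\Delta$. If $h'=h(\nu_{\theta'})<h$, then $h-h'\le K_C(h)\Delta$.
\end{proposition}

\begin{proof}
If $(a,b)$ is a cut for neither angle, then $(T-T')\rho(a,b)=0$. If it is a cut for both, the absolute value is at most $2\rho(\theta,\theta')$. Suppose it is a cut for exactly one angle $\theta''\in\{\theta,\theta'\}$. Then the two partitions disagree at one endpoint, say $a$, and this forces $2a\in I$. The absolute value is then
\[
\rho(2a,\theta'')+\rho(\theta'',2b)-\rho(2a,2b)\le2\rho(2a,\theta'')\le2\Delta.
\]
If $h'<h$, then \eqref{Eq:Compare} and \eqref{Eq:G} give $1\le4\Delta F'(e^{-h})/(\lambda-1)$. Since $\lambda-1\ge h$, Proposition~\ref{Prop:Pole} completes the proof.
\end{proof}

Let $\theta,\theta'\in(0,1)$ be non-periodic with $|\theta-\theta'|\le2^{-n}$, and let $s=|h(\nu_\theta)-h(\nu_{\theta'})|$. The larger of the two entropies is at least $s$. So if $s>0$, then Proposition~\ref{Prop:Upper} and Lemma~\ref{Lem:Subdivision} give
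\begin{equation}\label{Eq:Implicit}
s\le(n+1)K_C(s)\,e^{-ns}.
\end{equation}

\begin{corollary}[The Two Entropies Agree]\label{Cor:Agree}\lineclear
For every non-periodic angle, $h(\theta)=h(\nu_\theta)$.
\end{corollary}

\begin{proof}
By \eqref{Eq:Implicit}, the function $\theta\mapsto h(\nu_\theta)$ is continuous on the non-periodic angles. It agrees with the continuous function $h$ at the dyadic ones.
\end{proof}

By symmetry and continuity of $h$, it now suffices to prove upper bounds for non-periodic angles in $(0,1/2]$.

\begin{proof}[Proof of Theorem~\ref{Thm:Local}, upper bound]
The claimed bound decreases with $h$, so we may assume that $h(\theta)>h(\theta')$. Apply Proposition~\ref{Prop:Upper} to the interval between $\theta$ and $\theta'$, and Lemma~\ref{Lem:Modulus} with $n=\lfloor\log_2(1/\delta)\rfloor$. Here $\lambda^{-n}\le2\delta^\gamma$ and $\log n\le2\log\log(1/\delta)$.
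\end{proof}

For Theorem~\ref{Thm:Global}, consider
\[
f_n(s):=ns-\frac{(\log s)^2}{2\log2},\qquad
s_A(n):=\frac{(\log n)^2-4\log n\log\log n+A\log n}{2n\log2}.
\]
The function $f_n$ is increasing on $(0,1)$. For fixed $A\in\R$ and $n\to\infty$ we have $\log(1/s_A(n))=\log n-2\log\log n+\log\log4+o(1)$, and hence
\begin{equation}\label{Eq:Solve}
f_n(s_A(n))=\frac{A-2\log\log4+o(1)}{2\log2}\,\log n.
\end{equation}
Changing $n$ by a bounded amount does not affect the form of the expansion in the theorem.

\begin{proof}[Proof of Theorem~\ref{Thm:Global}, upper bound]
In \eqref{Eq:Implicit}, either $s\le1/n$, or taking logarithms gives $f_n(s)\le C\log n$. By \eqref{Eq:Solve}, there is a universal $A$ with $s\le s_A(n)$ for all large $n$.
\end{proof}

\section{Lower Bounds and the Feigenbaum Angle}\label{Sec:Lower}

We now prove a converse to Proposition~\ref{Prop:Upper} for intervals that do not return quickly. Let $\theta$ be non-periodic with $h=h(\theta)>0$, and put
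\[
J:=\lceil2h^{-1}\log(160/h)\rceil,\qquad\text{so that}\quad\lambda^J\le2(160/h)^2.
\]
A closed interval $I$ with $\theta\in I\subset(\theta/2,(\theta+1)/2)$ is called \emph{free} if
\[
\rho(\theta,2^j\theta)>2\lambda^J\diam_\rho I\qquad\text{for }1\le j\le J.
\]
In this case $\rho(x,y)>0$ for all $x\in I$ and $y\in2^jI$ with $1\le j\le J$. In particular, the set $X:=\{0\}\cup\bigcup_{j=1}^J2^jI$ is disjoint from $I$.

The proof of the next lemma is a variant of Thurston's length argument for quadratic laminations \cite{Th}.

\begin{lemma}[Early Iterates Lie on the Side of $\beta$]\label{Lem:Side}\lineclear
If $I$ is free, $\theta'\in I$ and $x\in X$, then $\rho(x,\theta)-\rho(x,\theta')=u(\theta)-u(\theta')$.
\end{lemma}

\begin{proof}
Only leaves with an endpoint in $I$ contribute to either difference, and leaves of bounded depth contribute nothing to $\rho$. So it suffices to show that a leaf $\ell$ of depth greater than $J$ with an endpoint in $I$ has all of $X$ on its longer side. This is clear for $0$, because $\ell$ lies in $A_\1$.

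For $0\le j\le J$ let $\ell_j=2^j\ell$, and let $|\ell_j|$ be the length of its shorter side. The two endpoints of a leaf have $\rho$-distance zero. So for $j\ge1$, the leaf $\ell$ has no endpoint in $2^jI$, and $\ell_j$ has no endpoint in $I$.

Suppose that some $2^iI$ with $1\le i\le J$ meets the shorter side of $\ell$. Then it is contained in that side. As leaves are disjoint, $|\ell_i|<|\ell|$. Let $j\ge1$ be minimal with $|\ell_j|<|\ell|$. Then $|\ell_j|<|\ell_{j-1}|$, so the shorter side of $\ell_{j-1}$ maps onto the longer side of $\ell_j$. The former contains no preimage of $\theta$. Hence $\theta$, and with it all of $I$, lies on the shorter side of $\ell_j$. But then $|\ell|<|\ell_j|$, a contradiction.
\end{proof}

\begin{proposition}[Entropy Varies on Free Intervals]\label{Prop:Lower}\lineclear
If $I$ is free and $\Delta=\diam_\rho I$, then $\max_{\theta'\in I}|h(\theta')-h(\theta)|\ge h\Delta/80$.
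\end{proposition}

\begin{proof}
We may assume that $\Delta>0$. By Lemma~\ref{Lem:Height}, the oscillation of $u$ on $I$ is at least $\Delta/2$. So there is a non-periodic $\theta'\in I$ for which $\kappa=u(\theta)-u(\theta')$ satisfies $|\kappa|\ge\Delta/5$. If $h'=h(\theta')<h/2$, we are done because $\Delta\le1$. So assume that $h'\ge h/2$, and let $t<1/\lambda'\le e^{-h/2}$.

Put $\psi=(T-T')\rho-2\kappa\chi'$. By Proposition~\ref{Prop:Upper} we have $|\psi|\le4\Delta$. If $2a,2b\in X$, then $\chi(a,b)=\chi'(a,b)$, and Lemma~\ref{Lem:Side} gives $\psi(a,b)=0$.

Consider the descendants of $(0,1/2)$ in the system of $\theta'$. Each endpoint is either $0$ or $1/2$, or it was created by a cut $j\ge1$ steps earlier and equals $2^{j-1}\theta'$. Each cut creates two endpoints. So the chords with $\psi\ne0$ have total weight at most
\[
2F'(t)\sum_{j>J}t^j\le2F'(t)\,\frac{e^{-hJ/2}}{1-e^{-h/2}}\le\frac{F'(t)}{20}.
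\]
It follows that
\[
\big|G'_t((T-T')\rho)\big|\ge2|\kappa|F'(t)-\frac\Delta5F'(t)\ge\frac\Delta5F'(t).
\]
Now \eqref{Eq:Compare} and \eqref{Eq:G} yield
\[
|1-t\lambda|\,\frac{2F'(t)}{1-t}\ge\frac{t\Delta}5F'(t)-1.
\]
Divide by $F'(t)$ and let $t\uparrow1/\lambda'$. We obtain $|\lambda-\lambda'|\ge(1-1/\lambda')\Delta/10\ge h\Delta/40$. Finally, $|\lambda-\lambda'|\le2|h-h'|$.
\end{proof}

Let $\theta_0$ be a dyadic angle of generation $m\ge1$, that is, with reduced denominator $2^m$. Let $h_0=\log\lambda_0$ be its entropy and $\rho_0$ its eigenmetric. Lemma~\ref{Lem:Positive} gives $\lambda_0^m(\lambda_0-1)\ge1$, so $h_0>0$ and
\begin{equation}\label{Eq:DyadicEntropy}
h_0\ge(1-o(1))\frac{\log m}m\qquad(m\to\infty).
\end{equation}
After $m-1$ doublings, the angles $\theta_0$ and $2^j\theta_0$ become $1/2$ and $0$. After $m$ doublings, $\theta_0$ and $\theta_0+2^{-m-1}$ become $0$ and $1/2$. Therefore
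\begin{equation}\label{Eq:Dyadic}
\rho_0(\theta_0,2^j\theta_0)\ge\lambda_0^{-m}\quad(j\ge1),\qquad
\rho_0(\theta_0,\theta_0+2^{-m-1})\ge\lambda_0^{-m}.
\end{equation}

Given $\theta$ and $\delta\le1/16$, choose $m$ with $\delta/8<2^{-m}\le\delta/4$. Then there is a dyadic angle $\theta_0$ of generation $m$ with $[\theta_0,\theta_0+2^{-m-1}]\subset[\theta,\theta+\delta]$. We use this choice in the next two proofs.

\begin{proof}[Proof of Theorem~\ref{Thm:Local}, lower bound]
By \eqref{Eq:Dyadic} and continuity of $\rho_0$, there is an interval $I=[\theta_0,b]$ with $b<\theta_0+2^{-m-1}\le(\theta_0+1)/2$ whose $\rho_0$-diameter is $\frac18(h_0/160)^2\lambda_0^{-m}$. It is free for $\theta_0$. So Proposition~\ref{Prop:Lower} shows that $\Omega=\Omega(\theta,\delta)$ satisfies
\[
2\Omega\ge C^{-1}h_0^3e^{-mh_0}.
\]
If $\Omega\le\min(h/2,1/m)$, then $h_0\ge h/2$ and $mh_0\le mh+1$, so $\Omega\ge C^{-1}h^3e^{-mh}$. Otherwise $\Omega\ge\min(h/2,1/m)\ge\frac12he^{-mh}$. In both cases we conclude with $e^{-mh}\ge\delta^\gamma/8$.
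\end{proof}

We recall some classical facts on $\theta_F$; see \cite{MT,Ti2,Lo}. Its entropy is zero. Its binary expansion is the Thue--Morse sequence $0110\,1001\ldots$, which contains no word of the form $WWW$. The $k$-th entry of its kneading sequence is $\1$ if and only if the $2$-adic valuation of $k$ is even.

\begin{proof}[Proof of Theorem~\ref{Thm:Global}, lower bound]
Choose $m$ and $\theta_0$ for $\theta=\theta_F$, and let $\delta$ be small. Then $\Omega(\theta_F,\delta)\ge h_0$.

The $k$-th entry of $\nu_\theta$ can change with $\theta$ only at solutions of $2^k\theta=\theta$. The expansion of such an angle starts with $WWW$, where $W$ has length $k$. The expansion of $\theta_F$ does not, and it contains neither $000$ nor $111$. So these angles have distance at least $2^{-3k-3}$ from $\theta_F$. Hence $\nu=\nu_{\theta_0}$ agrees with the kneading sequence of $\theta_F$ at all positions up to $m/4$.

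Let $\xi=\log_2(1/h_0)$ and $i=\lfloor\xi\rfloor$. By \eqref{Eq:DyadicEntropy} we have $2^i\le m/4$. So for $j<i$, the sequences $\nu$ and $\sigma^{2^j}\nu$ first differ at position $2^j$. For $r_j=\rho_0(\nu,\sigma^{2^j}\nu)$ this means that $\lambda_0^{2^j}r_j=r_j+r_{j+1}$. Together with \eqref{Eq:Dyadic} and $r_0\le1$ we get
\[
e^{-mh_0}\le r_i\le\prod_{j<i}\big(\lambda_0^{2^j}-1\big)\le\prod_{j<i}2^{j+1-\xi}\le2^{-i(i-1)/2}\le2^{-(\xi^2-3\xi)/2}.
\]
Thus $f_m(h_0)\ge-\frac32\log(1/h_0)\ge-\frac32\log m$. By \eqref{Eq:Solve}, there is a universal $A$ with $h_0\ge s_{-A}(m)$ for all large $m$. Since $m=\log_2(1/\delta)+O(1)$, the theorem follows.
\end{proof}

\begin{remark}
By \eqref{Eq:DyadicEntropy}, every angle with $h(\theta)=0$ satisfies
\[
\Omega(\theta,\delta)\ge(\log2-o(1))\,\frac{\log\log1/\delta}{\log1/\delta}.
\]
So at all zeros of $h$, the oscillation is within a factor $O(\log\log1/\delta)$ of the worst case.
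\end{remark}

\begin{corollary}[The Graph of Core Entropy]\lineclear
The function $h$ is nowhere differentiable. Its graph over any non-degenerate closed interval $I$ has box dimension $2-\min_Ih/\log2$.
\end{corollary}

\begin{proof}
If $\gamma<1$, then $\Omega(\theta,\delta)/\delta\to\infty$. If $\gamma=1$, then $\theta$ is a maximum and $\Omega(\theta,\delta)\ge\delta/C$. This proves the first claim.

Let $\gamma_0=\min_I\gamma$. If $\gamma_0>0$, then $\Omega(\theta,\delta)\le\delta^{\gamma_0-o(1)}$ uniformly on $I$. So the upper box dimension is at most $2-\gamma_0$, which is trivial for $\gamma_0=0$. Since $h>0$ at dyadic angles, for every $\varepsilon>0$ there is a closed subinterval on which $0<\gamma<\gamma_0+\varepsilon$. There, Theorem~\ref{Thm:Local} bounds the lower box dimension from below by $2-\gamma_0-\varepsilon$.
\end{proof}

\section{Recurrence and the Critical Exponent}\label{Sec:Critical}

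In this section we prove Theorem~\ref{Thm:Critical}. The size of $E(\theta,\delta)$ is governed by the nested returns of the orbit of $\theta$.

\subsection{Upper bounds}
Let $\theta$ be non-periodic with $h(\theta)>0$. Let $I$ be the interval of length $2^{-n}$ centered at $\theta$, with $n$ large, and let $\theta'\in I$ be non-periodic. Let $\theta''\in\{\theta,\theta'\}$ be the angle with the larger entropy. Let $S$ be the set in Lemma~\ref{Lem:Subdivision} for $\theta''$ and the whole interval $I$; the sets for subintervals are contained in it. By Proposition~\ref{Prop:Upper} and Lemmas~\ref{Lem:Subdivision} and~\ref{Lem:Perimeter},
\begin{equation}\label{Eq:CountS}
|h(\theta)-h(\theta')|\le K_C(h(\theta))\,(|S|+2)^{1-\gamma}\,2^{-n\gamma}.
\end{equation}
Here we could replace $h(\theta'')$ by $h(\theta)$ because the bound decreases with the entropy.

If $k<k'$ are in $S$, then both $\theta''$ and $2^{k'-k}\theta''$ lie in the arc $2^{n-k}I$ of length $2^{-k}$. Since $|\theta-\theta''|\le2^{-n}$, this gives
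\begin{equation}\label{Eq:Recurrence}
|2^{k'-k}\theta-\theta|\le3\cdot2^{-k}.
\end{equation}

If $\theta$ is non-recurrent, then \eqref{Eq:Recurrence} bounds all elements of $S$ but the largest. So $|S|$ is bounded independently of $n$ and $\theta'$, and \eqref{Eq:CountS} proves part a).

By the Borel--Cantelli lemma, almost every $\theta$ has an $\varepsilon>0$ with $|2^p\theta-\theta|\ge\varepsilon p^{-2}$ for all $p\ge1$. Then \eqref{Eq:Recurrence} gives $k'\ge k+(\varepsilon2^k/3)^{1/2}$, so $|S|=O(\log^*n)$. This proves the upper bound in part c), because almost every angle has a dense orbit and hence, as we see next, positive entropy. The upper bound in part d) is contained in Theorem~\ref{Thm:Local}.

\subsection{Lower bounds}
Let $\theta$ have a dense orbit. The orbit comes close to $1/2$, so $\nu_\theta$ contains the word $\1\0\0$, and $\gamma>0$ by Lemma~\ref{Lem:Positive}. Also $\gamma<1$, since $\theta$ is not dyadic and hence not a local maximum.

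We have $\rho(\theta,2^j\theta)>0$ for all $j\ge1$. Otherwise $\rho(x,2^jx)=0$ would hold along the orbit of $\theta$, and by continuity for all $x$; this is false for $x=1/2$. So for all large $n$, the closed dyadic interval of length $2^{-n}$ that contains $\theta$ is free. As before, let $P(k)$ be the first $k$ digits of $\theta$, and put
\[
B_n=\{2^k\theta:\ 0\le k<n\text{ and }P(n)\text{ ends with }P(k)\}.
\]
Proposition~\ref{Prop:Lower} and the case of equality in Lemma~\ref{Lem:Subdivision} give
\begin{equation}\label{Eq:Bn}
E(\theta,2^{-n})\ge\frac{h(\theta)}{80}\per B_n\qquad\text{for all large }n.
\end{equation}

Let $x_1,x_2,\dots$ list the points of $Q_1$, then those of $Q_2$, and so on. Let $U_i$ be the first $i$ binary digits of $x_i$, padded with zeros. A \emph{chain} for $\theta$ is a sequence $1\le k_1<k_2<\dots$ such that, for every $i$, the word $P(k_{i+1})$ ends with $P(k_i)$, and the digits of $\theta$ after position $k_i$ start with $U_i$.

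\begin{lemma}[Chains Force Large Oscillation]\label{Lem:Chain}\lineclear
If $\theta$ has a dense orbit and $(k_i)$ is a chain for $\theta$, then
\[
\limsup_{M\to\infty}\frac{E(\theta,2^{-k_M})}{M^{1-\gamma}}>0.
\]
\end{lemma}

\begin{proof}
Let $M=2^{j+1}$ and $n=k_M$. Then $Q_j\subset\{x_i:i<M\}$, and $B_n$ contains $2^{k_i}\theta$ for all $i<M$. By Lemma~\ref{Lem:Subdivision} we have $\rho(2^{k_i}\theta,x_i)\le(i+1)\lambda^{-i}$. So \eqref{Eq:Per} and Lemma~\ref{Lem:Perimeter} yield
\[
\per B_n\ge(M/2)^{1-\gamma}-2\sum_{i\ge1}(i+1)\lambda^{-i}.
\]
The series converges and $\gamma<1$, so the claim follows from \eqref{Eq:Bn}.
\end{proof}

It remains to construct chains. If the orbit of $\theta$ is dense, then every word occurs infinitely often in its expansion. Choose $k_1\ge1$ so that $U_1$ follows position $k_1$. Given $k_i$, choose an occurrence of $P(k_i)U_{i+1}$ other than at the very beginning, and let $k_{i+1}$ be the position where this copy of $P(k_i)$ ends. This is a chain, which proves part b).

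The probability that some word of length $r$ is missing from the digits at positions $r+1,\dots,4^r$ is at most $2^r(1-2^{-r})^{4^r/r-2}$. This is summable in $r$. So for almost every $\theta$ we can choose the chain with $k_{i+1}\le4^{k_i+i+1}\le4^{3k_i}$ for all large $i$. Then $\log^*2^{k_M}=O(M)$, and Lemma~\ref{Lem:Chain} gives the lower bound in part c).

Finally, start with any non-empty word $W_1$ and define $W_{i+1}=W_iU_iW_i$. Let $\theta$ be the angle whose expansion begins with every $W_i$. As $W_1$ is arbitrary, these angles are dense in $\Circle$. The lengths $k_i$ of the words $W_i$ form a chain. The orbit of $\theta$ is dense because $|2^{k_i}\theta-x_i|\le2^{-i}$. From $k_{i+1}=2k_i+i$ we get $k_i=O(2^i)$, so $\log\log2^{k_M}=O(M)$. Lemma~\ref{Lem:Chain} gives the lower bound in part d), and this completes the proof of Theorem~\ref{Thm:Critical}.\qed

\end{document}
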